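\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hz}{\hat z}

\title{Genetic Composition of Supercritical Branching Populations\\ at All Times and for Arbitrary Small Mutation Rates}
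\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching population of cells that divide, die and mutate on a finite directed graph, started from one supercritical wild-type cell. Mutations may be deleterious, neutral or selective. The only assumption on the mutation probabilities is that they are at most a small number $\eps$. We approximate every subpopulation, on the whole time axis, by a finite sum of deterministic profiles multiplied by random amplitudes whose joint law is explicit and does not depend on the values of the mutation probabilities. At size $z$ the relative error is of order $1/\log z+\eps$, and this order is optimal. With finitely many further random coefficients, the absolute error drops to $z^{p}$ for any $p>1/2$. We also describe the emergence of each trait and the population at hitting times. These results extend theorems of Brouard and of Brouard and Leman, which give convergence under power law mutation rates on compact intervals of the logarithmic time scale. They also settle a conjecture of Brouard on subpopulation sizes at emergence.
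\end{abstract}
\textbf{MSC2020 subject classifications:} 60J80, 60J27, 60F17, 92D15, 92D25.

\section{Introduction and presentation of the model}

Let $V$ be a finite set of traits with a distinguished element $0$, the \textit{wild type}. A cell of trait $v$ divides at rate $\alpha(v)$ and dies at rate $\beta(v)$, so its growth rate is $\lambda(v):=\alpha(v)-\beta(v)$. At a division, each of the two daughters independently takes a trait $u\neq v$ with probability $\mu(v,u)$, and otherwise keeps trait $v$. We set $\mu(v,v):=0$ and $\overline\mu(v):=\sum_u\mu(v,u)$. The mutation graph has an edge $(v,u)$ when $\alpha(v)\mu(v,u)>0$, and it may contain cycles. The population starts from one wild-type cell, and $Z_v(t)$ is the number of cells of trait $v$ at time $t$.

The functions $\alpha$ and $\beta$ are fixed, with $\lambda(0)>0$. The other growth rates are arbitrary. The small parameter is
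\[
\eps:=\max_{v\in V}\overline\mu(v)>0,\qquad\text{and we write}\qquad h:=\log(1/\eps).
\]

This is a standard model of a growing tumor or bacterial culture. It is often studied under \textit{power law mutation rates}, where along each edge
\begin{equation}\label{eq:power}
\mu(v,u)\sim \text{const}\cdot n^{-\ell(v,u)},\qquad \ell(v,u)>0,\quad n\to\infty,
\end{equation}
and time is of order $\log n$. Our aim is to do without \eqref{eq:power}, to remove all restrictions on time, and to find the true size of the error.

We construct deterministic functions $z_{c,v}$ from a linear differential equation with a cutoff. The index $c$ runs over a finite set and lists the successive record growth rates in the ancestry of a cell. We also construct a random vector $(\Xi_c)$ from the martingale limit of a birth and death process and independent stable variables. Put $z_v:=\sum_cz_{c,v}$. The main result, Theorem \ref{thm:main}, implies the following. For every $\eta>0$ there are $K$ and $\eps_0$ such that, for every mutation kernel with $\eps\le\eps_0$, the population can be coupled with $(\Xi_c)$ so that with probability at least $1-\eta$,
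\begin{equation}\label{eq:intro}
\Big|Z_v(t)-\sum_c\Xi_c\,z_{c,v}(t)\Big|\le K\big(1+z_v(t)\big)\Big(\frac1{\log(e+z_v(t))}+\eps\Big)\quad\text{for all }t\ge0,\ v\in V.
\end{equation}
Neither term in the last factor can be improved. Theorem \ref{thm:window} describes the periods during which a subpopulation has size of order one. Theorem \ref{thm:expansion} identifies the random corrections to \eqref{eq:intro}, down to any power of the size larger than $1/2$.

In \cite{B}, Brouard assumes \eqref{eq:power} and $\lambda(v)\le\lambda(0)$ for all $v$. His Theorem 2.7 gives first-order asymptotics on compact intervals of the $\log n$ scale, at deterministic times and at hitting times. For general growth rates he gives the limit of $\log Z_v/\log n$, following Durrett and Mayberry \cite{DMa}. In \cite[Remark 2.8, point 6]{B} he conjectures the order of a subpopulation at its emergence time on the $\log n$ scale. Corollary \ref{cor:power} gives the exact asymptotics there. It confirms the conjectured $\log\log n$ factor for a neutral trait that follows another neutral mutation, and corrects the remaining cases.

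The closest work is that of Brouard and Leman \cite{BL}, who allow selective mutations. Under \eqref{eq:power}, their Theorem 2.8 gives convergence in probability of $Z_v(t\log n)$, divided by suitable powers of $n$ and $\log n$. The convergence is uniform on compact intervals that avoid the emergence time and the times at which the contributing pathways change. Their limit is built from independent stable variables placed on a tree. This structure, which is also that of $(\Xi_c)$, and the fractional powers of $\log n$ in Corollary \ref{cor:power}(ii) are therefore already in \cite{BL}. What we add is the removal of \eqref{eq:power}, uniformity over $[0,\infty)$ with no excluded times, the optimal error, the expansion beyond first order, and hitting times in the presence of selection.

In \cite{DMo}, Durrett and Moseley obtain Mittag-Leffler laws for sizes and logistic laws for arrival times along a path of selective mutations. Nicholson, Cheek and Antal \cite{NCA} treat paths with arbitrary growth rates, using an approximating model and iterated limits. Here these laws are obtained for the exact process, however the mutation probabilities tend to zero. Related numerical approximations on acyclic graphs are proposed in \cite{LKB}. Cheek and Antal \cite{CA1,CA2} prove Luria--Delbr\"uck limits when the first mutants appear, and Theorem \ref{thm:window} gives such a limit at every later emergence. For two traits, the stable laws that approximate the Luria--Delbr\"uck distribution are well known, including the law of index one in the neutral case; see \cite{KL,KA}.

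Several of our tools have earlier sources. Deterministic equations with a cutoff at one individual are a familiar heuristic \cite{TLK,BD}. Martingales attached to each subpopulation are used in \cite{B}, and early mutations are truncated in \cite{BL}. Lemma \ref{lem:shadow} adapts the Lyapunov--Perron method for exponential dichotomies \cite{Co}.

Section \ref{sec:results} states the results. Section \ref{sec:det} studies the deterministic profiles, and Section \ref{sec:traj} compares the population with them. Section \ref{sec:ident} identifies the random coefficients. The corollaries are proved in Section \ref{sec:cor}, and the Laplace transforms are computed in the Appendix.

\section{Main results and biological interpretation}\label{sec:results}

\subsection{Heuristics}

Suppose that a subpopulation growing at rate $\delta$ feeds a new trait $v$. Mutants start to arrive when the influx is of order one per unit of time. Earlier mutants are unlikely, although they can dominate expectations. This suggests switching on the equation for the mean only when the influx reaches $1$.

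A time $s$ later, the first few mutant clones have size of order $e^{\lambda(v)s}$, while the later ones contribute about $\int_0^se^{\lambda(v)(s-u)}e^{\delta u}du$. If $\lambda(v)>\delta$, the first clones remain a positive fraction of the subpopulation, and a new random amplitude appears. If $\lambda(v)<\delta$, they are forgotten exponentially fast. If $\lambda(v)=\delta$, their share decays like $1/s$, which is the inverse logarithm of the size. This decay can stop at $s\approx1/\eps$, because mutations change growth rates by $O(\eps)$. So cells should be sorted by the record growth rates in their ancestry, and the error should be the one in \eqref{eq:intro}.

\subsection{Notations and definitions}

\begin{definition}[Chains and types]
A \textit{chain} is a word $c=r_0r_1\cdots r_k$ in the alphabet $V$ with $r_0=0$ and $\lambda(r_0)<\dots<\lambda(r_k)$. The one-letter chain is denoted by $o$. A \textit{type} is either $o$ or a word $x=cv$, where $c$ is a chain and $v\in V$; in the second case we write $x^-:=c$. A type is \textit{primary} if it is a chain, and \textit{secondary} otherwise. Its \textit{class} is $\bar x:=x$ if it is primary, and $\bar x:=x^-$ if it is secondary. Its trait $\tr(x)$ is its last letter.
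\end{definition}

The initial cell has type $o$. A daughter of a cell of type $y$ has type $y$ if she does not mutate, and type $\bar yv$ if she mutates to trait $v$. Thus all mutants of type $x$ are produced by the class $x^-$. Let $\cX$ be the finite set of types that occur with positive probability, and let $Z_x(t)$ count the cells of type $x$, with $Z_x(t):=0$ for $t<0$. Then $Z_v=\sum_{\tr(x)=v}Z_x$. We write $\alpha_x,\beta_x,\lambda_x,\overline\mu_x$ for the parameters of $\tr(x)$, and
\[
\delta_x:=\lambda_{\bar x},\qquad \nu_{yx}:=2\alpha_y\,\mu(\tr(y),\tr(x))\,\1_{\{\bar y=x^-\}},\qquad a_x:=\lambda_x-\sum_y\nu_{xy},
\]
with $\nu_{yo}:=0$. So $\nu_{yx}$ is the mean rate at which a cell of type $y$ produces mutants of type $x$, and $a_x=\lambda_x-O(\eps)$ is the growth rate of an unmutated lineage.

\begin{definition}[Profiles and emergence times]\label{def:profile}
Set $T_o:=0$, $i_o:=0$ and, for $x\ne o$,
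\[
i_x(t):=\sum_y\nu_{yx}z_y(t),\qquad T_x:=\inf\{t:i_x(t)\ge1\}.
\]
The \textit{profile} $z_x$ vanishes before $T_x$, and for $t\ge T_x$,
\[
z_x(t):=e^{a_x(t-T_x)}\ \text{ if $x$ is primary},\qquad z_x(t):=\int_{T_x}^te^{a_x(t-s)}i_x(s)\,ds\ \text{ if $x$ is secondary}.
\]
\end{definition}

These relations are solved class by class, and within a class from one emergence time to the next. The underlying linear system is
\begin{equation}\label{eq:L}
f_x'(t)=\1_{\{t\ge T_x\}}\Big(a_xf_x(t)+\sum_y\nu_{yx}f_y(t)\Big),\qquad x\in\cX.
\end{equation}
For $T_y\le s\le t$, let $P_{yx}(s,t)\ge0$ be the coordinate $x$, at time $t$, of the solution started at time $s$ from the unit vector at $y$. Put $g_{yx}(t):=P_{yx}(T_y,t)$ for $t\ge T_y$, and $g_{yx}(t):=0$ otherwise. In particular $z_x=g_{\bar xx}$.

\begin{definition}[Limit objects]\label{def:limit}
For every type $x$, take a unit rate Poisson process $\Pi_x$ with points $\Gamma_{x,1}<\Gamma_{x,2}<\cdots$, and birth and death processes $B_{x,j}$, $j\ge1$, with rates $\alpha_x,\beta_x$, each started from one cell. All these processes are independent. If $\lambda_x>0$, let $W_{x,j}:=\lim_{t\to\infty}e^{-\lambda_xt}B_{x,j}(t)$. Set $\Xi_o:=W:=W_{o,1}$. For $x\neq o$ and $c=x^-$, define recursively
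\[
s_{x,j}:=\frac1{\lambda_c}\log\frac{\lambda_c\Gamma_{x,j}}{\Xi_c}\in(-\infty,\infty],\qquad Y_x(s):=\sum_{j:\,s_{x,j}\le s}B_{x,j}(s-s_{x,j}),
\]
and, if $x$ is primary,
\begin{equation}\label{eq:Xi}
\Xi_x:=\sum_jW_{x,j}e^{-\lambda_xs_{x,j}}=\Xi_c^{\lambda_x/\lambda_c}S_x,\qquad S_x:=\sum_jW_{x,j}(\lambda_c\Gamma_{x,j})^{-\lambda_x/\lambda_c}.
\end{equation}
\end{definition}

The process $Y_x$ is a birth and death process with immigration at rate $\Xi_ce^{\lambda_cs}$, $s\in\R$. The variables $W$ and $S_x$ are independent, and $S_x$ is positive and stable of index $\chi=\lambda_c/\lambda_x$:
\begin{equation}\label{eq:stable}
\E e^{-\theta S_x}=\exp\Big(-\frac{\pi(\alpha_x/\lambda_x)^{\chi}}{\alpha_x\sin\pi\chi}\,\theta^\chi\Big),\qquad\theta\ge0.
\end{equation}

\paragraph{Conventions.} We always take $\eps$ small enough. Constants $C$ may change from line to line. They depend only on $(V,\alpha,\beta)$, on the exponent $p$ introduced below, and on their subscripts. A statement involving a constant $K$ holds \textit{typically} if, for each $\eta>0$, there are $K$ and $\eps_0$ such that it has probability at least $1-\eta$ for every kernel with $\eps\le\eps_0$. The value of $K$ may also change from line to line. We write $X=\OP(r)$ if typically $|X|\le Kr$. Limits as $\eps\to0$ hold along every sequence of kernels. Statements that compare the population with the limit objects refer to the construction of Subsection \ref{sec:construction}. For any other construction the convergences hold jointly in law.

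\subsection{Results on the whole time axis}

Define the non-decreasing function
\[
\psi(z):=(1+z)\Big(\frac1{\log(e+z)}+\eps\Big),\qquad z\ge0.
\]

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every chain $c\in\cX$, the limit $\xi_c:=\lim_{t\to\infty}Z_c(t)/z_c(t)$ exists almost surely. For every $x\in\cX$,
\[
\sup_{t\ge0}\frac{|Z_x(t)-\xi_{\bar x}z_x(t)|}{\psi(z_x(t))}=\OP(1).
\]
\item[(ii)] We have $\xi_c=\Xi_c+\OP(1/h)$. Moreover, the total variation distance between the laws of the vectors $(\xi_c)$ and $(\Xi_c)$ tends to $0$ as $\eps\to0$.
\item[(iii)] The function $\psi$ is optimal. Take $V=\{0,1\}$, $\lambda(1)=\lambda(0)$, $\mu(0,1)=\eps$ and $\mu(1,0)=0$, and let $x=01$. For any times $t=t(\eps)$ with $t-T_x\to\infty$, there are deterministic numbers $r\asymp\psi(z_x(t))/z_x(t)$ such that, conditionally on $W>0$,
\[
\frac1r\Big(\frac{Z_x(t)/Z_o(t)}{z_x(t)/z_o(t)}-1\Big)
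\]
converges in probability to a non-degenerate random variable.
\end{itemize}
\end{theorem}

To obtain \eqref{eq:intro}, let $z_{c,v}$ be the sum of the $z_x$ with $\bar x=c$ and $\tr(x)=v$, sum (i) over the types of trait $v$, and take a maximal coupling of $(\xi_c)$ with a copy of $(\Xi_c)$. Part (iii) shows that the ratio of the two subpopulations has random fluctuations of relative order $r$. Hence no other choice of deterministic profiles and of a common amplitude gives a smaller order of error.

The next result resolves the periods in which $z_x$ is bounded.

\begin{theorem}\label{thm:window}
Let $x\ne o$ and $M>0$. As $\eps\to0$, the process $Z_x(T_x+\cdot)$ converges in probability to $Y_x$ in the Skorokhod space $\mathbb D([-M,M])$. The birth time of the first cell of type $x$, minus $T_x$, converges in probability to $s_{x,1}$ in $(-\infty,\infty]$.
\end{theorem}

We now go beyond first order. Call $p\in(1/2,1)$ \textit{regular} if it is none of the finitely many ratios $\lambda(u)/\lambda(v)$ with $\lambda(v)>0$, and set $\cU_p:=\{x\in\cX:\lambda_x>p\delta_x\}$.

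\begin{theorem}\label{thm:expansion}
For every regular $p\in(1/2,1)$ there are random variables $k_y=\OP(1)$, $y\in\cU_p$, such that for every $x\in\cX$,
\begin{equation}\label{eq:expansion}
\sup_{t\ge0}\frac{\big|Z_x(t)-\sum_{y\in\cU_p}k_y\,g_{yx}(t)\big|}{(1+z_x(t))^p}=\OP(1).
\end{equation}
As $\eps\to0$, we have $k_o\to W$ and, for $x\in\cU_p\setminus\{o\}$ and $c=x^-$,
\begin{equation}\label{eq:kappa}
k_x\longrightarrow\kappa_x:=\lim_{L\to\infty}\Big(e^{-\lambda_xL}Y_x(L)-\Xi_c\int_0^Le^{(\lambda_c-\lambda_x)s}ds\Big),
\end{equation}
all limits being in probability. In the neutral case $\lambda_x=\lambda_c$, the variable $\kappa_x$ is conditionally stable of index one:
\begin{equation}\label{eq:landau}
\E\big[e^{-\theta\kappa_x}\,\big|\,\Xi_c\big]=\exp\Big(\frac{\Xi_c\,\theta}{\lambda_c}\log\frac{\alpha_x\theta}{\lambda_c}\Big),\qquad\theta>0.
\end{equation}
\end{theorem}

\begin{remark}
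\begin{itemize}
\item[1.] \textbf{The exponent $1/2$:} Equation \eqref{eq:expansion} fails for $p<1/2$, already for $x=o$. Indeed, $Z_o(t+1)-e^{a_o}Z_o(t)$ is a sum of $Z_o(t)$ independent copies of a centered non-degenerate variable with finite variance.
\item[2.] \textbf{Sources of randomness:} At first order, only the wild type and the mutations that set a new record growth rate leave a lasting random trace. Neutral mutations leave one at second order, through the $\kappa_x$. At size $10^9$ the factor $1/\log z$ is about $0.05$, so this correction need not be negligible in a tumor.
\item[3.] \textbf{Explicit laws:} Given $W>0$, each $\Xi_c$ has a Mittag-Leffler law of index $\lambda(0)/\lambda_c$, and each $s_{x,1}$ has a logistic law of scale $1/\lambda(0)$; see the Appendix.
\item[4.] \textbf{One mutating daughter:} In \cite{BL} only one daughter may mutate. Our results and proofs apply to that model once the factor $2$ is removed from $\nu_{yx}$. In Subsection \ref{sec:construction}, only one daughter is then liable to be marked, and $\Lambda_x=\int I_x$.
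\item[5.] \textbf{What is not claimed:} We give no rate for the convergence in total variation, and we do not claim that the rate $1/h$ in Theorem \ref{thm:main}(ii) is optimal.
\end{itemize}
\end{remark}

\subsection{Random time scale and power law mutation rates}

Let $\Xi^\circ_c$ be given by the recursion $\Xi^\circ_x=(\Xi^\circ_c)^{\lambda_x/\lambda_c}S_x$ of \eqref{eq:Xi}, started from $\Xi_o^\circ=1$. These variables are positive and independent of $W$, and $\Xi_c=W^{\lambda_c/\lambda(0)}\Xi_c^\circ$. Put $\zeta_v:=\sum_{\tr(x)=v}\Xi^\circ_{\bar x}z_x$. Fix a set $U\subset V$ containing a trait accessible from $0$, for instance $\{0\}$ or $V$. Let $\sigma(N)$ and $\sigma^\circ(N)$ be the first times at which $\sum_{v\in U}Z_v$ and $\sum_{v\in U}\zeta_v$, respectively, are at least $N$.

\begin{corollary}\label{cor:random}
Let $N_\eps\to\infty$, arbitrarily slowly. Conditionally on $W>0$, as $\eps\to0$,
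\[
\sup_{N\ge N_\eps}\Big|\sigma(N)-\sigma^\circ(N)+\frac{\log W}{\lambda(0)}\Big|\to0\qquad\text{and}\qquad\sup\Big|\frac{Z_v(\sigma(N)+s)}{\zeta_v(\sigma^\circ(N)+s)}-1\Big|\to0
\]
in probability. The second supremum is over all $N\ge N_\eps$, $s\in\R$ and $v\in V$ for which the denominator is at least $N_\eps$.
\end{corollary}

So observing a tumor at a given size removes $W$ from the first-order asymptotics, while the stable variables remain.

Finally, assume \eqref{eq:power} on a fixed graph, with positive constants. Then $\nu_{yx}\sim\rho_{yx}n^{-\ell_{yx}}$ with $\rho_{yx},\ell_{yx}>0$ whenever $\nu_{yx}\ne0$. Give the edge $(y,x)$ the length $\ell_{yx}/\delta_y$, and let $t_x$ be the distance from $o$ to $x$. We define $\theta_x$ and $Q_x$ by induction on $t_x$, starting from $\theta_o=0$ and $Q_o=1$. Let $x\ne o$ and $c=x^-$. Among the $y$ with $t_y+\ell_{yx}/\lambda_c=t_x$, keep those with the largest $\theta_y$. Call this value $\vartheta_x$, and let $J_x:=\sum\rho_{yx}Q_y$, the sum being over the retained $y$. Then set
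\[
(\theta_x,Q_x(t)):=
\begin{cases}
\big(\vartheta_x,\ J_x(t)/(\lambda_c-\lambda_x)\big)&\text{if }\lambda_x<\lambda_c,\\[2pt]
\big(\vartheta_x+1,\ \int_{t_x}^tJ_x(u)du\big)&\text{if }\lambda_x=\lambda_c,\\[2pt]
\big(\vartheta_x\lambda_x/\lambda_c,\ J_x(t_x)^{\lambda_x/\lambda_c}\big)&\text{if }\lambda_x>\lambda_c.
\end{cases}
\]

\begin{corollary}\label{cor:power}
Under these assumptions, let $x\ne o$ and $c=x^-$. As $n\to\infty$:
\begin{itemize}
\item[(i)] $T_x=t_x\log n-\lambda_c^{-1}\big(\vartheta_x\log\log n+\log J_x(t_x)\big)+o(1)$.
\item[(ii)] In probability, uniformly for $(t,s)$ in compact subsets of $(t_x,\infty)\times\R$,
\[
\frac{Z_x(t\log n+s)}{n^{\delta_x(t-t_x)}(\log n)^{\theta_x}e^{\delta_xs}}\longrightarrow\Xi_{\bar x}Q_x(t).
\]
\item[(iii)] If $\vartheta_x=0$, then $Z_x(t_x\log n)\to Y_x(\lambda_c^{-1}\log J_x(t_x))$ in probability. If $\vartheta_x>0$ and $\lambda_x\ne\lambda_c$, the limit in (ii) also holds at $(t,s)=(t_x,0)$. If $\vartheta_x>0$ and $\lambda_x=\lambda_c$, then in probability
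\[
\frac{Z_x(t_x\log n)}{(\log n)^{\vartheta_x}\log\log n}\longrightarrow\frac{\vartheta_xJ_x(t_x)}{\lambda_c}\,\Xi_c.
\]
\end{itemize}
\end{corollary}

Part (ii) recovers asymptotics of the form found in \cite{B,BL}. If $\lambda\le\lambda(0)$, a mutant trait $v$ has the single type $x=0v$, and $\theta_x$ is the number $\theta(v)$ of \cite{B}. The order conjectured there for $Z_v(t_x\log n)$ is $(\log n)^{\theta(v)-1}\log\log n$ for neutral $v$, and $(\log n)^{\theta(v)-1}$ for deleterious $v$. By (iii), the first is correct exactly when $\theta(v)\ge2$; for $\theta(v)=1$ the size is tight. In the second, the exponent must be $\theta(v)$.

\section{The deterministic profiles}\label{sec:det}

Write $\hz_x:=1+z_x$. Derivatives are right derivatives. We fix $p_0\in(1/2,1)$ such that $\lambda(u)<p_0\lambda(v)$ whenever $\lambda(u)<\lambda(v)$ and $\lambda(v)>0$. Then $p_0$ is regular.

\subsection{Growth of the profiles}

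For $x$ in the class $c$ and $t\ge T_c$, set $w_x:=z_x'-a_cz_x$. The first lemma shows that $w_x$ also measures the effect on $x$ of one extra cell added at each secondary emergence in the class.

\begin{lemma}\label{lem:mono}
Let $c$ be a chain. If $x^-=c$, then $T_c+h/C\le T_x<\infty$ and $i_x(T_x)=1$. If $\bar x=c$, then
\begin{equation}\label{eq:w}
w_x=\sum_{y\text{ secondary},\ \bar y=c}g_{yx}\ \ge0.
\end{equation}
Consequently, $e^{-a_ct}z_x(t)$ for $\bar x=c$, and $e^{-a_ct}i_x(t)$ for $x^-=c$, are non-decreasing. Moreover,
\begin{equation}\label{eq:lower}
\hz_x(t+s)\ge C^{-1}e^{a_{\bar x}s}\,\hz_x(t),\qquad t\ge T_x,\ s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $T_c<\infty$. In the class $c$ we have $a_y+\sum_x\nu_{yx}=\lambda_y\le\lambda_c$, so
\begin{equation}\label{eq:mass}
\sum_{\bar y=c}z_y(t)\le e^{\lambda_c(t-T_c)}.
\end{equation}
If $x^-=c$, then $i_x$ is continuous on $[T_c,\infty)$ and at most $C\eps e^{\lambda_c(t-T_c)}$. This gives the lower bound on $T_x$, and $i_x(T_x)=1$ when $T_x$ is finite.

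The vector $w$ vanishes at time $T_c$ and solves \eqref{eq:L}, restricted to the class, between emergence times. When a secondary type $y$ emerges, $w_y$ jumps by $i_y(T_y)=1$, and there are no other jumps. This proves \eqref{eq:w} and the two monotonicity properties. For secondary $x$ they give $i_x\ge1$ after $T_x$. Hence $z_x(T_x+1)\ge1/C$ for every $x$ in the class with $T_x<\infty$. It follows that $\hz_x(T_x+s)\ge e^{a_cs}/C$, which together with monotonicity gives \eqref{eq:lower}.

Finally, if $T_y<\infty$ and $\nu_{yx}>0$, then $i_x\to\infty$ and so $T_x<\infty$. Every type of $\cX$ is accessible from $o$, so all emergence times are finite.
\end{proof}

For an upper bound on $w_x$ we use a differential Harnack inequality. Its constants do not depend on how small the positive entries of the matrix are. This is why no scaling relation between mutation probabilities is needed.

\begin{lemma}\label{lem:harnack}
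Let $A$ be a $d\times d$ matrix with diagonal entries at most $\delta$ and off-diagonal entries in $[0,b]$. Every entry $f(t)$ of $e^{tA}$ satisfies
\[
f'(t)\le\Big(\delta+\frac{2d\log(ed)}t+edb\Big)f(t),\qquad t>0.
\]
\end{lemma}

\begin{proof}
Let $e_u(s):=e^{A_{uu}s}$ for $s\ge0$. Iterating Duhamel's formula gives $f=\sum_\gamma f_\gamma$. The sum is over walks $\gamma=(\gamma_0,\dots,\gamma_k)$ with the given endpoints and $\gamma_{j-1}\ne\gamma_j$, and
\[
f_\gamma(t):=\prod_{j=1}^kA_{\gamma_{j-1}\gamma_j}\cdot(e_{\gamma_0}*\dots*e_{\gamma_k})(t).
\]
Write $|\gamma|:=k$. The convolution equals $t^k\int\exp(t\sum_jA_{\gamma_j\gamma_j}\sigma_j)d\sigma$, where the integral is over the simplex $\{\sigma_j\ge0,\ \sum_j\sigma_j=1\}$. Hence $f_\gamma'\le(\delta+|\gamma|/t)f_\gamma$.

Choose a position in $\gamma$ at which the diagonal entry is largest, and let $u$ be the vertex there. Erase the loops of the part before this position, and separately those of the part after it. The result is a walk $\gamma'$ through $u$, with the same endpoints and $|\gamma'|\le2d$. Let $j:=|\gamma|-|\gamma'|$. Each of the $j$ erased edges has weight at most $b$. Convolution is commutative, and the convolution of $e_u$ with the $j$ erased factors is at most $(t^j/j!)e_u$ on $[0,t]$. Therefore
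\[
f_\gamma(t)\le\frac{(bt)^j}{j!}f_{\gamma'}(t).
\]
At most $d^{2d+j}$ walks give the same pair $(\gamma',j)$, so
\[
\sum_\gamma e^{|\gamma|}f_\gamma(t)\le(ed)^{2d}e^{edbt}f(t).
\]
If $f(t)>0$, Jensen's inequality for the weights $f_\gamma(t)/f(t)$ gives $\sum_\gamma|\gamma|f_\gamma(t)\le(2d\log(ed)+edbt)f(t)$, and the claim follows. Otherwise $f$ vanishes identically.
\end{proof}

\begin{proposition}\label{prop:forget}
For every type $x$ and $t\ge T_{\bar x}$, we have $0\le w_x(t)\le C\psi(z_x(t))$.
\end{proposition}

\begin{proof}
We may assume that $x$ is secondary and $t\ge T_x$, since otherwise $w_x(t)=0$. We work inside the class $c=\bar x$, which has $d$ types, say. Let $1\le L\le t-T_c$. Cut $[t-L,t]$ into $d+1$ equal intervals. One of them, $[s_0,s_1]$, has no emergence time of the class in its interior. Call $y$ \textit{old} if $T_y\le s_0$, and \textit{young} if $s_1\le T_y\le t$.

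Let $\tilde z$ solve \eqref{eq:L} restricted to the old types, with $\tilde z(s_0)=z(s_0)$, and let $\tilde z_y:=0$ for the other types. Put $\tilde\imath_y:=\sum_{y'}\nu_{y'y}\tilde z_{y'}$. The restricted system has constant coefficients after $s_0$. Lemma \ref{lem:harnack} therefore gives
\[
\tilde z_y'\le(\lambda_c+C/L+C\eps)\,\tilde z_y\quad\text{on }[s_1,t],
\]
and the same inequality for $\tilde\imath_y$.

On $[s_0,t]$, the difference $z-\tilde z$ starts from $0$ and solves \eqref{eq:L} with an additional source $\tilde\imath_y\1_{[T_y,\infty)}$ at each young $y$. In particular $\tilde z\le z$. So $\tilde\imath_y(T_y)\le i_y(T_y)=1$, and the sources are at most $e^{CL}$. By Gronwall's lemma, $z-\tilde z$ and its derivative are bounded by $Ce^{CL}$. We obtain
\[
w_x(t)\le C(1/L+\eps)z_x(t)+Ce^{CL}.
\]
Take $L=\max(1,q\log\hz_x(t))$ for a small constant $q>0$. Then $Ce^{CL}\le C\hz_x(t)^{1/2}\le C\psi(z_x(t))$. The condition $L\le t-T_c$ holds by \eqref{eq:mass} and because $t-T_c\ge h/C$.
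\end{proof}

\begin{lemma}\label{lem:cons}
The following estimates hold for all types $x,y$.
\begin{itemize}
\item[(a)] For $t\in\R$ and $|s|\le M$, we have $\hz_x(t+s)\le C_M\hz_x(t)$ and $|z_x(t+s)-e^{\delta_xs}z_x(t)|\le C_M\psi(z_x(t))$.
\item[(b)] For fixed $q>0$ and small $\eps$, and for $t\ge T_x$ and $s\ge0$,
\[
C_q^{-1}e^{(\delta_x-q)s}\le\hz_x(t+s)/\hz_x(t)\le C_qe^{(\delta_x+q)s}.
\]
\item[(c)] If $x^-=c$, then $|e^{-\lambda_cs}i_x(T_x+s)-1|\le e^{C|s|/h}-1$ for all $s\in\R$.
\item[(d)] At all times, $i_x\le C\hz_x$ and $\nu_{yx}\hz_y\le C\hz_x$.
\item[(e)] At all times, $g_{ox}\le Cz_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:forget}, $|z_x'-\delta_xz_x|\le C\psi(z_x)\le C\hz_x$. The only possible jump of $z_x$ has size $1$, and $\psi\ge1$. Integration gives the first bound. Since $\psi$ is non-decreasing and $\psi(z)/(1+z)$ is non-increasing, we get $\psi(z_x(t+s))\le C_M\psi(z_x(t))$. A second integration gives the second bound.

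(b) The lower bound is \eqref{eq:lower}. It implies $\log(e+z_x(t))\ge(1+t-T_x)/C$. So the logarithmic derivative of $\hz_x$ is at most $\delta_x+C/(1+t-T_x)+C\eps$, which gives the upper bound.

(c) Note that
\begin{equation}\label{eq:psi}
\psi(z)\le Cz/h+C\eps^{-1/2}\1_{\{z\le\eps^{-1/2}\}}.
\end{equation}
Thus $0\le i_x'-a_ci_x=\sum_y\nu_{yx}w_y\le Ci_x/h+C\sqrt\eps$ after $T_c$. The set on which $i_x\ge\eps^{1/4}$ is a half-line $[T_x-s_*,\infty)$. On it, the logarithmic derivative of $i_x$ is $\lambda_c+O(1/h)$. This proves (c) for $s\ge-s_*$. It also shows that $s_*\ge h/C$, since $i_x(T_x-s_*)=\eps^{1/4}$. For $s<-s_*$, monotonicity gives $0\le e^{-\lambda_cs}i_x(T_x+s)\le e^{C\eps|s|}$, which suffices because $|s|/h\ge1/C$.

(d) Before $T_x$ we have $i_x\le1$. After $T_x$, if $x$ is secondary then $i_x=z_x'-a_xz_x\le C\hz_x$. If $x\ne o$ is primary, (c) gives $i_x(T_x+s)\le e^{(\lambda_{x^-}+C/h)s}\le z_x(T_x+s)$. Finally, $\nu_{yx}\hz_y\le C\eps+i_x$.

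(e) There is equality in the class $o$. Let $\bar x=c\ne o$, and assume the bound in the class $c^-$. By positivity, $z_c(s)P_{cx}(s,t)\le z_x(t)$. So, for $t\ge T_c$,
\[
g_{ox}(t)=\int_{T_c}^t\sum_y\nu_{yc}\,g_{oy}(s)P_{cx}(s,t)\,ds\le Cz_x(t)\int_{T_c}^\infty\frac{i_c(s)}{z_c(s)}ds\le Cz_x(t),
\]
by (c) and $\lambda_{c^-}<\lambda_c$.
\end{proof}

\subsection{Stability under perturbations}

The next lemma says that a forcing of size $\hz_x^p$, acting forever, has the same effect as one impulse at each emergence time, up to an error of size $\hz_x^p$. For a c\`adl\`ag function $H$ of locally finite variation, put
\[
[H]_{x,p}:=\sup_{t\ge T_x,\ 0\le s\le1}\frac{|H(t+s)-H(t)|}{\hz_x(t)^p}.
\]

\begin{lemma}\label{lem:shadow}
Let $p$ be regular and let $0\le\tilde\nu_{yx}\le\nu_{yx}$. Define $\tilde g$ like $g$, with $\tilde\nu$ in place of $\nu$ in \eqref{eq:L} and with the same $a_x$ and $T_x$. Suppose that each $f_x$ is c\`adl\`ag, vanishes before $T_x$, and satisfies
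\[
df_x=\Big(a_xf_x+\sum_y\tilde\nu_{yx}f_y\Big)dt+dG_x\quad\text{on }(T_x,\infty),
\]
with $|f_x(T_x)|\le K$ and $[G_x]_{x,p}\le K$. Then there are numbers $k_y$, $y\in\cU_p$, which do not depend on the choice of $K$, such that $|k_y|\le CK$ and
\[
\Big|f_x(t)-\sum_{y\in\cU_p}k_y\tilde g_{yx}(t)\Big|\le CK\hz_x(t)^p\qquad\text{for all $x$ and $t$}.
\]
Moreover, for $x\in\cU_p$ and $L\ge0$,
\begin{equation}\label{eq:kick}
\Big|k_x-f_x(T_x)-\int_{(T_x,T_x+L]}e^{-a_x(s-T_x)}dG_x(s)\Big|\le CK\big(\eps^{1-p}+e^{-L/C}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge T_x$, define
\[
\mathcal G_xH(t):=\int_{(T_x,t]}e^{a_x(t-s)}dH(s)\ \text{ if }x\notin\cU_p,\qquad \mathcal G_xH(t):=-\int_{(t,\infty)}e^{a_x(t-s)}dH(s)\ \text{ if }x\in\cU_p,
\]
the second integral being improper. In both cases $\mathcal G_xH$ solves $du=a_xu\,dt+dH$. By integration by parts, an interval of length at most one with left endpoint $s$ contributes at most $Ce^{a_x(t-s)}\hz_x(s)^p[H]_{x,p}$. As $p$ is regular, $a_x\le p\delta_x-1/C$ in the first case and $a_x\ge p\delta_x+1/C$ in the second. By Lemma \ref{lem:cons}(b) with $q$ small, the contribution is therefore at most $Ce^{-|t-s|/C}\hz_x(t)^p[H]_{x,p}$. Summing gives
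\begin{equation}\label{eq:green}
|\mathcal G_xH(t)|\le C[H]_{x,p}\,\hz_x(t)^p.
\end{equation}

Consider families $u=(u_x)$ of c\`adl\`ag functions with $u_x=0$ before $T_x$ and $\|u\|:=\max_x\sup_t|u_x(t)|/\hz_x(t)^p<\infty$. They form a Banach space, in which we solve
\begin{equation}\label{eq:fix}
u_x(t)=\1_{\{x\notin\cU_p\}}f_x(T_x)e^{a_x(t-T_x)}+\mathcal G_x\Big(G_x+\int_{T_x}^{\cdot}\sum_y\tilde\nu_{yx}u_y(s)ds\Big)(t),\qquad t\ge T_x.
\end{equation}
By Lemma \ref{lem:cons}(d),
\[
\nu_{yx}\hz_y^p=\nu_{yx}^{1-p}(\nu_{yx}\hz_y)^p\le C\eps^{1-p}\hz_x^p.
\]
With \eqref{eq:green} and Lemma \ref{lem:cons}(a), this shows that the part of \eqref{eq:fix} that is linear in $u$ has operator norm at most $C\eps^{1-p}\le1/2$. The remaining part has norm at most $CK$. So there is a unique solution, and $\|u\|\le CK$.

The difference $f_x-u_x$ vanishes before $T_x$ and solves the unforced equation afterwards. At $T_x$ it takes the value $k_x:=f_x(T_x)-u_x(T_x)$, which is $0$ if $x\notin\cU_p$. By superposition, $f_x-u_x=\sum_yk_y\tilde g_{yx}$. To get \eqref{eq:kick}, evaluate \eqref{eq:fix} at $T_x$. The term involving $u$ is at most $CK\eps^{1-p}$, and the integral against $dG_x$ beyond $T_x+L$ is at most $CKe^{-L/C}$.
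\end{proof}

\section{Approximation of the trajectories (Theorem \ref{thm:main}(i) and Equation (\ref{eq:expansion}))}\label{sec:traj}

Let $I_x:=\sum_y\nu_{yx}Z_y$ be the random influx into type $x$. The process
\begin{equation}\label{eq:mart}
M_x(t):=Z_x(t)-Z_x(0)-\int_0^t\big(a_xZ_x(s)+I_x(s)\big)ds
\end{equation}
is a martingale. Its jumps have size at most $2$ and occur at rate at most $(\alpha_x+\beta_x)Z_x+I_x$. Hence $d\langle M_x\rangle\le C(Z_x+I_x)dt$.

\begin{proposition}\label{prop:apriori}
Let $p\in(1/2,1)$. Typically, for every type $x$:
\begin{itemize}
\item[(a)] $Z_x(t)=0$ for all $t<T_x-K$, and $Z_x(t)\le K$ for all $t\le T_x$;
\item[(b)] $[M_x]_{x,p}\le K$;
\item[(c)] $[\int_0^\cdot I_x]_{x,p_0}\le K$ if $x$ is primary.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: Removing early mutants.} Fix $R>0$. For every $x\ne o$, delete each mutant of type $x$ born before $T_x-R$, together with its descendants. The mean $m(t)$ of the remaining population solves \eqref{eq:L} with all emergence times advanced by $R$. By positivity and Lemma \ref{lem:cons}(e),
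\[
m_x(t)=P_{ox}(R,t+R)\le e^{-a_oR}g_{ox}(t+R)\le Ce^{-a_oR}z_x(t+R).
\]
Let $\tau$ be the time of the first deletion. Lemma \ref{lem:mono} gives $\int_{-\infty}^{T_x}i_x\le C$. Bounding the probability of a deletion by the expected number of deletions, we get
\[
\mP(\tau<\infty)\le Ce^{-a_oR}\sum_{x\ne o}\int_{-\infty}^{T_x}i_x(s)ds\le Ce^{-a_oR}.
\]
We choose $R$ to make this small. By Lemma \ref{lem:cons}(a) and (d),
\begin{equation}\label{eq:first}
\E[Z_x(t);t<\tau]\le C_R\hz_x(t),\qquad\E[I_x(t);t<\tau]\le Ci_x(t+R)\le C_R\hz_x(t).
\end{equation}

\textbf{Step 2: The three bounds.} Statement (a) is trivial for $x=o$. For $x\ne o$, on $\{\tau=\infty\}$ there is no cell of type $x$ before $T_x-R$. By \eqref{eq:first}, the number of cells of type $x$ born during $[T_x-R,T_x]$ and before $\tau$ has mean at most $C_R$. Markov's inequality gives (a).

For an integer $j\ge0$, put $t_j:=T_x+j$. Doob's inequality and \eqref{eq:first} give
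\[
\E\Big[\sup_{0\le s\le2}\big|M_x((t_j+s)\wedge\tau)-M_x(t_j\wedge\tau)\big|^2\Big]\le C_R\hz_x(t_j).
\]
Since $\hz_x$ is non-decreasing, it follows that
\[
\mP\big([M_x]_{x,p}>K,\ \tau=\infty\big)\le\frac{C_R}{K^2}\sum_{j\ge0}\hz_x(t_j)^{1-2p}\le\frac{C_R}{K^2},
\]
by \eqref{eq:lower} and $p>1/2$. This proves (b).

For primary $x\ne o$, Markov's inequality, \eqref{eq:first} and Lemma \ref{lem:cons}(c) give in the same way
\[
\mP\Big(\big[\textstyle\int_0^\cdot I_x\big]_{x,p_0}>K,\ \tau=\infty\Big)\le\dfrac{C_R}K\displaystyle\sum_{j\ge0}e^{(\lambda_{x^-}+C/h-p_0a_x)j}\le\frac{C_R}K,
\]
because $\lambda_{x^-}<p_0\lambda_x$. As $I_o=0$, this proves (c).
\end{proof}

\begin{proof}[Proof of Equation \eqref{eq:expansion}]
Apply Lemma \ref{lem:shadow} to $f_x:=Z_x\1_{[T_x,\infty)}$, with $\tilde\nu=\nu$ and
\begin{equation}\label{eq:G}
dG_x=dM_x+\sum_y\nu_{yx}Z_y(t)\1_{\{t<T_y\}}dt.
\end{equation}
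By Proposition \ref{prop:apriori}(a), the last term has total mass $\OP(\eps)$. So the hypotheses of the lemma hold typically. The lemma defines the $k_y$ whenever its hypotheses hold for some finite $K$, and we set $k_y:=0$ otherwise. This gives the bound for $t\ge T_x$. For $t<T_x$ all the $g_{yx}(t)$ vanish, and the bound is Proposition \ref{prop:apriori}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For a chain $c$, the process $e^{-a_ct}Z_c(t)$ is a non-negative submartingale, and it is a martingale if $c=o$. If $c\ne o$, the cells that feed $c$, and all their ancestors, have growth rate at most $\lambda_{c^-}<a_c$. So $\E I_c(t)\le Ce^{\lambda_{c^-}t}$, and
\begin{equation}\label{eq:L1}
\int_0^\infty e^{-a_ct}\,\E I_c(t)\,dt<\infty.
\end{equation}
The submartingale is thus bounded in $L^1$, and $\xi_c$ exists almost surely.

Apply Lemma \ref{lem:shadow} to the same $f$, now with $p=p_0$ and $\tilde\nu_{yx}:=\nu_{yx}\1_{\{x\text{ secondary}\}}$. For secondary $x$ the forcing is \eqref{eq:G}, and for primary $x$ it is $dG_x=dM_x+I_xdt$. By Proposition \ref{prop:apriori} the hypotheses hold typically. The classes are now decoupled, so $\tilde g_{yx}=g_{yx}\1_{\{\bar y=\bar x\}}$. Typically, therefore, there are numbers $|\tilde k_y|\le K$ such that, for all $t$ and all $x$, with $c=\bar x$,
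\[
\Big|Z_x(t)-\tilde k_cz_x(t)-\sum_{y\text{ secondary},\ \bar y=c}\tilde k_yg_{yx}(t)\Big|\le K\hz_x(t)^{p_0}.
\]
For $x=c$ the sum vanishes, and letting $t\to\infty$ shows that $\tilde k_c=\xi_c$. For general $x$, \eqref{eq:w} and Proposition \ref{prop:forget} bound the sum by $CK\psi(z_x(t))$. Since $\hz_x^{p_0}\le C\psi(z_x)$, the proof is complete.
\end{proof}

\section{The random coefficients and the emergence of a type}\label{sec:ident}

\subsection{Construction of the model}\label{sec:construction}

We recall some classical facts \cite{AN,DMo}. Let $B$ be a birth and death process with rates $\alpha>\beta$, started from one cell, and put $\lambda=\alpha-\beta$. The limit $W$ of $e^{-\lambda t}B(t)$ has mean $1$ and vanishes almost surely exactly on extinction. It is positive with probability $\lambda/\alpha$, and it is then exponential with mean $\alpha/\lambda$. Moreover,
\begin{equation}\label{eq:L2}
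\E\big[(e^{-\lambda t}B(t)-W)^2\big]=\frac{\alpha+\beta}\lambda e^{-\lambda t}.
\end{equation}

We build the population from the objects of Definition \ref{def:limit}. In the family tree of $B_{x,j}$, mark each daughter independently with trait $v$ with probability $\mu(\tr(x),v)$, and remove the marked cells with their descendants. The remaining process $B^\eps_{x,j}$ is called a \textit{clone}. It is a birth and death process with birth rate $\alpha_x(1-\overline\mu_x)^2$ and growth rate $a_x$. Set $Z_o:=B_{o,1}^\eps$. For $x\ne o$, let $Z_x$ be the sum of the following clones.
\begin{itemize}
\item The clone $B_{x,j}^\eps$ is started when $\Lambda_x(t):=\int_0^t\sum_y(1-\overline\mu_y)\nu_{yx}Z_y(s)ds$ reaches $\Gamma_{x,j}$.
\item When both daughters are marked at a division in a clone, each of them starts a clone of her new type. These clones are taken from an additional independent supply for that type.
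\end{itemize}
A division with exactly one mutant daughter leaves the number of cells of the mother's type unchanged, and $\Lambda_x'$ is the rate of such divisions producing type $x$. So this process has the jump rates of the model. The history of a class $c$ depends only on the Poisson processes and marked trees of $c$ and of the classes that are prefixes of $c$.

If $\lambda_x>0$, let $W_{x,j}^\eps:=\lim_te^{-a_xt}B^\eps_{x,j}(t)$. Since $B^\eps_{x,j}\le B_{x,j}$,
\[
\E\big|e^{-a_xt}B^\eps_{x,j}(t)-e^{-\lambda_xt}B_{x,j}(t)\big|\le2\big(1-e^{-(\lambda_x-a_x)t}\big)\le C\eps t.
\]
Taking $t=2h/a_x$ and applying \eqref{eq:L2} to both processes, we obtain
\begin{equation}\label{eq:WW}
\E|W_{x,j}^\eps-W_{x,j}|\le C\eps h.
\end{equation}

On $\{W=0\}$ the tree of $B_{o,1}$ is finite. With probability tending to one it carries no mark, and its contribution to each $\Lambda_x$ stays below $\Gamma_{x,1}$. Hence
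\begin{equation}\label{eq:extinct}
\mP(W=0\text{ and some mutant is born})\longrightarrow0.
\end{equation}

We will also use Lenglart's inequality \cite{Le} in the following form. If $A$ is an adapted increasing process started from $0$, with continuous compensator $\tilde A$, then $\mP(A_\infty\ge u)\le u'/u+\mP(\tilde A_\infty\ge u')$ for all $u,u'>0$.

\subsection{The amplitudes (Theorem \ref{thm:main}(ii))}

\begin{lemma}\label{lem:influx}
Let $x^-=c$, and assume that $\xi_c=\Xi_c+\OP(1/h)$. Typically, for all $s\in\R$,
\begin{equation}\label{eq:influx}
\int_{-\infty}^s\big|I_x(T_x+u)-\Xi_ce^{\lambda_cu}\big|du\le\frac Kh\,e^{\lambda_cs^+/p_0},
\end{equation}
and the same bound holds for $|\Lambda_x(T_x+s)-\Xi_ce^{\lambda_cs}/\lambda_c|$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}(i) and Proposition \ref{prop:apriori}(a), typically
\[
|I_x(t)-\xi_ci_x(t)|\le K\sum_y\nu_{yx}\psi(z_y(t))\1_{\{t\ge T_y-K\}}\qquad\text{for all }t.
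\]
Insert \eqref{eq:psi}. By \eqref{eq:lower}, $z_y$ exceeds $\eps^{-1/2}$ after time $T_y+Ch$. So the second term of \eqref{eq:psi} contributes a total integral of at most $CK\sqrt\eps(K+h)$. Hence, typically,
\[
\int_{-\infty}^t|I_x-\xi_ci_x|\le\frac Kh\Big(1+\int_{-\infty}^ti_x\Big)\qquad\text{for all }t.
\]
By Lemma \ref{lem:cons}(c),
\[
\int_{-\infty}^s|i_x(T_x+u)-e^{\lambda_cu}|du\le\frac Ch\int_{-\infty}^s|u|e^{\lambda_cu+C|u|/h}du\le\frac Che^{\lambda_cs^+/p_0}.
\]
These two bounds and the assumption on $\xi_c$ give \eqref{eq:influx}. The last claim follows from $(1-\eps)I_x\le\Lambda_x'\le I_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Order the chains so that $x^-$ always precedes $x$. We argue by induction. For $o$ we have $\xi_o=W_{o,1}^\eps$, and both claims follow from \eqref{eq:WW} and the explicit laws.

Let $x\ne o$ be a chain and $c=x^-$. Let $\mathcal F$ be generated by the Poisson processes and marked trees of the classes preceding $x$. Denote by $T_x+t_j$ the starting time of $B_{x,j}^\eps$, and by $T_x+t_j'$ the starting times of the clones of type $x$ due to double mutations. Then $I_x$, $\Lambda_x$, $\Xi_c$ and the $t_j'$ are $\mathcal F$-measurable, while $\Pi_x$ and the clones of type $x$ are independent of $\mathcal F$. We drop the index $x$ from $s_{x,j}$ and $W_{x,j}$. Each clone martingale converges in $L^1$, so \eqref{eq:L1} and dominated convergence give
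\begin{equation}\label{eq:xisum}
\xi_x=\sum_jW_j^\eps e^{-a_xt_j}+\sum_jW_j'e^{-a_xt_j'}.
\end{equation}
Here the $W_j^\eps$ and $W_j'$ are independent, have mean one, and are independent of the starting times.

\textbf{Step 1: The rate.} Typically all the $t_j$, $t_j'$ and $s_j$ are at least $-K$, by Proposition \ref{prop:apriori}(a). Double mutations produce cells of type $x$ at mean rate at most $\eps I_x$. The increasing process $s\mapsto\sum_{-K\le t_j'\le s}e^{-a_xt_j'}$ therefore has total compensator at most
\[
\eps\int_{-K}^\infty e^{-a_xs}I_x(T_x+s)ds.
\]
This is $\OP(\eps)$, by \eqref{eq:influx} and $\lambda_c/p_0<\lambda_x$. By Lenglart's and Markov's inequalities, the second sum in \eqref{eq:xisum} is $\OP(\eps)$.

For the first sum, note that
\[
\sum_j|e^{-a_xt_j}-e^{-a_xs_j}|=\int_\R a_xe^{-a_xs}\,\big|\Pi_x(\Lambda_x(T_x+s))-\Pi_x(\Xi_ce^{\lambda_cs}/\lambda_c)\big|\,ds.
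\]
Typically the integrand vanishes for $s<-K$. Given $\mathcal F$, the integral over $[-K,\infty)$ has mean
\[
\int_{-K}^\infty a_xe^{-a_xs}\,\big|\Lambda_x(T_x+s)-\Xi_ce^{\lambda_cs}/\lambda_c\big|\,ds,
\]
which is $\OP(1/h)$ by Lemma \ref{lem:influx}. So $\xi_x=\sum_jW_j^\eps e^{-a_xs_j}+\OP(1/h)$. Finally, by \eqref{eq:WW}, the mean of $\sum_j|W_j^\eps e^{-a_xs_j}-W_je^{-\lambda_xs_j}|$ given the $s_j$ is at most
\[
C\eps h\sum_je^{-a_xs_j}+\sum_j|e^{-a_xs_j}-e^{-\lambda_xs_j}|=\OP(\eps h).
\]
Here we used that $\Gamma_{x,j}\sim j$ and that $a_x/\lambda_c$ stays above a constant larger than $1$. Thus $\xi_x=\Xi_x+\OP(1/h)$.

\textbf{Step 2: Total variation.} For $b\ge0$, let $\mathcal R(b)$ be the law of $b^{\lambda_x/\lambda_c}S_x$. The conditional law of $\Xi_x$ given $\mathcal F$ is $\mathcal R(\Xi_c)$. It suffices to show that the total variation distance between the conditional law of $\xi_x$ given $\mathcal F$ and $\mathcal R(\xi_c)$ tends to $0$ in probability. Indeed, adding the coordinate $x$ then increases the distance between the joint laws by $o(1)$. On $\{W=0\}$ this follows from \eqref{eq:extinct}, so we work on $\{W>0\}$.

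Let $J$ be the first $j$ with $W_j^\eps>0$. The variable $W_J^\eps$ is exponential, and it is independent of $J$, of the other terms in \eqref{eq:xisum}, of $\Pi_x$ and of $\mathcal F$. Isolating its term, we can write $\xi_x=A+DE$, where $E$ is a standard exponential variable independent of $(A,D,\mathcal F)$. In the same way $\Xi_x=A^*+D^*E^*$, using the first index $J^*$ with $W_j>0$. Note that $D^*>0$.

Almost surely $\{W_j^\eps>0\}\subset\{W_j>0\}$, and the difference of their probabilities tends to $0$. So $\mP(J\ne J^*)\to0$. Lemma \ref{lem:influx} gives $t_j\to s_j$ in probability for each $j$. With Step 1 and \eqref{eq:WW}, we deduce that $(A,D)\to(A^*,D^*)$ in probability. The law of $a+dE$ is continuous in total variation as a function of $(a,d)\in\R\times(0,\infty)$. Averaging given $\mathcal F$, we find that the distance between the conditional law of $\xi_x$ and $\mathcal R(\Xi_c)$ tends to $0$ in probability. Finally, $S_x$ has a density, so $\mathcal R$ is continuous in total variation on $(0,\infty)$. We may thus replace $\mathcal R(\Xi_c)$ by $\mathcal R(\xi_c)$.
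\end{proof}

\subsection{Emergence, second order and optimality}

By Theorem \ref{thm:main}(ii), Lemma \ref{lem:influx} now applies to every type $x\ne o$.

\begin{proof}[Proof of Theorem \ref{thm:window}]
By Lemma \ref{lem:influx}, the starting time of $B_{x,j}^\eps$, minus $T_x$, converges in probability to $s_{x,j}$ for each $j$. The number of these clones started before $T_x+M$ is tight. The number of cells of type $x$ born from double mutations before $T_x+M$ has compensator $\OP(\eps)$, so it is zero with probability tending to one. This proves the statement about the first cell. On a fixed time interval, $B^\eps_{x,j}=B_{x,j}$ with probability tending to one. Almost surely, the jump times of the processes $B_{x,j}(\cdot-s_{x,j})$, including their starting times, are distinct and differ from $\pm M$. Convergence in $\mathbb D([-M,M])$ follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:expansion}]
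Taking $x=o$ and $t\to\infty$ in \eqref{eq:expansion} shows that typically $k_o=\xi_o$, so $k_o\to W$. Let $x\in\cU_p\setminus\{o\}$. By \eqref{eq:kick}, \eqref{eq:G} and \eqref{eq:mart}, uniformly in $L$,
\[
k_x=e^{-a_xL}Z_x(T_x+L)-\int_0^Le^{-a_xs}I_x(T_x+s)ds+\OP\big(\eps^{1-p}+e^{-L/C}\big).
\]
For fixed $L$, Theorem \ref{thm:window} and \eqref{eq:influx} show that the first two terms converge in probability to the expression in parentheses in \eqref{eq:kappa}. That expression is therefore Cauchy in probability as $L\to\infty$, and $k_x$ converges to its limit. Formula \eqref{eq:landau} is computed in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Put $\nu=2\alpha(0)\eps$ and $s=t-T_x$. Then $a_o=\lambda(0)-\nu$ and $a_x=\lambda(0)$, so
\[
g_{ox}(t)=z_x(t)=e^{\lambda(0)s}\,\frac{1-e^{-\nu s}}\nu,\qquad g_{xx}(t)=e^{\lambda(0)s}.
\]
Let $r:=\nu/(1-e^{-\nu s})$. Then $r\asymp1/s+\eps\asymp\psi(z_x(t))/z_x(t)$. Theorem \ref{thm:expansion} gives
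\[
\frac{Z_o(t)}{z_o(t)}=k_o+\OP(e^{-s/C}),\qquad\frac{Z_x(t)}{z_x(t)}=k_o+rk_x+\OP(e^{-s/C}).
\]
Since $e^{-s/C}=o(r)$, the limit in the statement is $\kappa_x/W$. It is non-degenerate by \eqref{eq:landau}.
\end{proof}

\section{Random time scale and power law mutation rates (Corollaries \ref{cor:random} and \ref{cor:power})}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Work on $\{W>0\}$ and put $b:=-\log W/\lambda(0)$, so that $\Xi_ce^{\lambda_cb}=\Xi_c^\circ$. The variables $b$, $\Xi_c^\circ$ and $1/\Xi_c^\circ$ are $\OP(1)$. By Theorem \ref{thm:main} and Lemma \ref{lem:cons}(a), typically
\[
|Z_v(t+b)-\zeta_v(t)|\le K\psi(\zeta_v(t))+K\zeta_v(t)/h\qquad\text{for all $t$ and $v$}.
\]
So $Z_v(t+b)/\zeta_v(t)\to1$ in probability, uniformly on $\{t:\zeta_v(t)\ge\sqrt{N_\eps}\}$, and $Z_v(t+b)=\OP(\sqrt{N_\eps})$ uniformly elsewhere. The same holds for the sums $Z_U$ and $\zeta_U$ over $v\in U$.

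Fix $q>0$. By Lemma \ref{lem:mono}, $e^{-\lambda(0)t/2}\zeta_U(t)$ is non-decreasing. Hence $\zeta_U(\sigma^\circ(N)+q)\ge Ne^{\lambda(0)q/2}$, and $\zeta_U\le Ne^{-\lambda(0)q/2}$ up to time $\sigma^\circ(N)-q$. With probability tending to one, we thus have $|\sigma(N)-b-\sigma^\circ(N)|\le q$ for all $N\ge N_\eps$. This is the first claim. By Lemma \ref{lem:cons}(a), a time shift tending to $0$ changes $\zeta_v$ by a factor $1+o(1)$, uniformly where $\zeta_v\ge N_\eps$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
We prove by induction on $t_x$ that (i) holds and that
\begin{equation}\label{eq:zpower}
z_x(t\log n)\sim n^{\delta_x(t-t_x)}(\log n)^{\theta_x}Q_x(t),\qquad\text{locally uniformly in }t>t_x,
\end{equation}
with $Q_x$ continuous and positive there. Since $\eps\log n\to0$, we may replace $a_x$ by $\lambda_x$ in exponentials. In particular \eqref{eq:zpower} holds for $o$.

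Let $x\ne o$ and $c=x^-$. By induction, $T_c=t_c\log n+o(\log n)$. Let $y$ be in the class $c$, which has $d$ types. By loop erasure, the product of the rates $\nu$ along a walk of length $k$ from $c$ to $y$ is at most $Cn^{-\lambda_c(t_y-t_c)}(C\eps)^{(k-d)^+}$. Removing the cutoffs can only increase $z_y$. The expansion over walks in the proof of Lemma \ref{lem:harnack} then gives, for $0\le u\le C\log n$,
\[
z_y(T_c+u)\le Cn^{-\lambda_c(t_y-t_c)}e^{\lambda_cu}\sum_{k\ge0}\frac{(du)^k}{k!}(C\eps)^{(k-d)^+}\le n^{-\lambda_c(t_y-t_c)+o(1)}e^{\lambda_cu}.
\]
So the types $y$ with $t_y+\ell_{yx}/\lambda_c>t_x$ contribute to $i_x(t\log n)$ a term smaller than $n^{\lambda_c(t-t_x)}$ by a power of $n$. The other types feeding $x$ satisfy $t_y<t_x$, and \eqref{eq:zpower} applies to them. Therefore
\begin{equation}\label{eq:ipower}
i_x(t\log n)\sim n^{\lambda_c(t-t_x)}(\log n)^{\vartheta_x}J_x(t),
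\end{equation}
locally uniformly on a neighborhood of $[t_x,\infty)$, where $J_x$ is continuous and positive. As $i_x$ is non-decreasing, this gives (i).

For primary $x$, \eqref{eq:zpower} follows from (i). For secondary $x$, insert \eqref{eq:ipower} into the integral of Definition \ref{def:profile}. If $\lambda_x<\lambda_c$, the integral concentrates near its upper limit and gives the factor $1/(\lambda_c-\lambda_x)$. If $\lambda_x=\lambda_c$, the exponentials cancel and the change of variable $s=u\log n$ gives $\log n\int_{t_x}^tJ_x$. This closes the induction, and (ii) follows from Theorem \ref{thm:main}.

For (iii), put $s_n:=t_x\log n-T_x$. By (i), $e^{\lambda_cs_n}\sim J_x(t_x)(\log n)^{\vartheta_x}$. If $\vartheta_x=0$, then $s_n$ converges, and Theorem \ref{thm:window} applies because $Y_x$ has no fixed discontinuity. If $\vartheta_x>0$, then $s_n\to\infty$ and $s_n=o(h)$. For primary $x$ we have $z_x(T_x+s_n)\sim e^{\lambda_xs_n}$. For secondary $x$, Lemma \ref{lem:cons}(c) gives
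\[
z_x(T_x+s_n)\sim\int_0^{s_n}e^{\lambda_x(s_n-u)+\lambda_cu}du.
\]
This is equivalent to $e^{\lambda_cs_n}/(\lambda_c-\lambda_x)$ if $\lambda_x<\lambda_c$, and equals $s_ne^{\lambda_cs_n}$ if $\lambda_x=\lambda_c$. In all three cases $z_x(T_x+s_n)\to\infty$, and Theorem \ref{thm:main} concludes.
\end{proof}

\appendix
\section{Laplace transforms}

If $\lambda_x>0$, put $m:=\alpha_x/\lambda_x$. The law of $W_{x,j}$ gives $1-\E e^{-\theta W_{x,j}}=\theta/(1+m\theta)$. Given $\Xi_c$, where $c=x^-$, the $s_{x,j}$ form a Poisson process of intensity $\Xi_ce^{\lambda_cs}ds$.

\begin{proof}[Proof of \eqref{eq:stable}]
The exponential formula and the substitution $u=m\theta e^{-\lambda_xs}$ give
\[
-\log\E e^{-\theta S_x}=\int_\R\frac{\theta e^{(\lambda_c-\lambda_x)s}}{1+m\theta e^{-\lambda_xs}}ds=\frac{(m\theta)^\chi}{\alpha_x}\int_0^\infty\frac{u^{-\chi}}{1+u}du=\frac{\pi(m\theta)^\chi}{\alpha_x\sin\pi\chi}.\qedhere
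\]
\end{proof}

Write this exponent as $q_x\theta^\chi$. Then $\E[e^{-\theta\Xi_x}\mid\Xi_c]=\exp(-q_x\theta^\chi\Xi_c)$. By induction,
\[
\E\big[e^{-\theta\Xi_c}\mid W>0\big]=\frac1{1+b_c\theta^{\lambda(0)/\lambda_c}},\qquad\text{where } b_o=\frac{\alpha(0)}{\lambda(0)}\text{ and } b_x=b_{x^-}\,q_x^{\lambda(0)/\lambda_{x^-}}.
\]
This is the Mittag-Leffler law. Taking $\theta=e^{\lambda_cs}/\lambda_c$ gives the logistic law: for every type $x$ with $x^-=c$,
\[
\mP(s_{x,1}>s\mid W>0)=\big(1+b_c\lambda_c^{-\lambda(0)/\lambda_c}e^{\lambda(0)s}\big)^{-1}.
\]

\begin{proof}[Proof of \eqref{eq:landau}]
Let $\lambda:=\lambda_x=\lambda_c$ and $X_L:=\sum_{s_{x,j}\le L}W_{x,j}e^{-\lambda s_{x,j}}$. Given the $s_{x,j}$, the difference $e^{-\lambda L}Y_x(L)-X_L$ is centered. By \eqref{eq:L2}, its conditional variance is at most $Ce^{-\lambda L}\sum_{s_{x,j}\le L}e^{-\lambda s_{x,j}}$. This tends to $0$ almost surely, because the sum grows at most linearly in $L$. So $X_L-\Xi_cL\to\kappa_x$ in probability. By the exponential formula,
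\[
\log\E\big[e^{-\theta(X_L-\Xi_cL)}\mid\Xi_c\big]=\Xi_c\theta L-\frac{\Xi_c\theta}\lambda\log\Big(1+\frac{e^{\lambda L}}{m\theta}\Big)\longrightarrow\frac{\Xi_c\theta}\lambda\log(m\theta).
\]
The same formula at $2\theta$ gives conditional uniform integrability, and \eqref{eq:landau} follows.
\end{proof}

\end{document}
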